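\documentclass[a4paper, fleqn, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\irr}{\mathbf{i}}
\DeclareMathOperator{\monirr}{\mathbf{i}_{\mathrm{M}}}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\mongeq}{\geq_{\mathrm{M}}}
\newcommand{\monomega}{\omega_{\mathrm{M}}}
\newcommand{\two}{\langle 2\rangle}
\newcommand{\mm}{\langle 2,2,2\rangle}

\title[The irreversibility barrier from a staircase]
{The irreversibility barrier for matrix multiplication\\ from a staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

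\begin{document}

\begin{abstract}
Upper bounds on the matrix multiplication exponent are usually proved by way
of an intermediate tensor. Christandl, Vrana and Zuiddam showed that such a
bound is never smaller than twice the irreversibility of that tensor. The
substance of their result lies in Strassen's theorem on the asymptotic subrank
of matrix multiplication, whose known proofs use degenerations,
progression-free sets or lattice points on spheres.

We give a short proof of the barrier that needs none of these. A Latin square
in the shape of a staircase can be filled in only one way, and this says that
$N = h(h+1)/2$ Kronecker factors of $h\times h$ matrix multiplication contain
a diagonal of size $N!$. The barrier follows after one limit. The proof works
over every field and also gives the catalytic, rectangular and monomial
barriers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

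\subsection{}
A typical upper bound on the matrix multiplication exponent $\omega$ is built
in two steps. Independent multiplications of numbers are converted into powers
of a tensor $t$, and these are converted into a multiplication of matrices.
The bound is the product of the two conversion rates. The main theorem of
Christandl, Vrana and Zuiddam \cite[Theorem~3.1]{CVZ} is the barrier
\begin{equation}\label{eq:main}
\omega(\two,t)\,\omega(t,\mm) \geq 2\irr(t),
\end{equation}
where the \emph{irreversibility} $\irr(t)$ is the cost of converting numbers
into $t$ and back. We give a simpler proof of \eqref{eq:main}, and of all its
refinements in \cite[Section~3]{CVZ}, directly from the definitions.

\subsection{The barrier and its known proofs}
The barrier \eqref{eq:main} followed earlier barriers for narrower classes of
methods, due to Ambainis, Filmus and Le Gall \cite{AFL}, Blasiak \emph{et
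al.}~\cite{BCC} and Alman and Vassilevska Williams \cite{AW}. Alman
\cite{Alm} independently obtained a version with asymptotic slice rank. The
recent bound $\omega\leq 9/4$ over the complex numbers \cite{OAI} goes through
tensors whose irreversibility tends to one, as Amanov, van den Berg and
Zuiddam explain \cite[Section~1.4.1]{ABZ}.

In \cite{CVZ} the barrier is deduced, by a triangle inequality for conversion
rates, from Strassen's theorem that $\mm$ has asymptotic subrank~$4$. All the
work is in that theorem, and its nontrivial half is the case $t=\mm$ of
\eqref{eq:main}. We know of three routes to it.

Strassen \cite{Str87,Str88} gives the coordinates weights that add up to a
perfect square, and so degenerates matrix multiplication to a large diagonal.
A second theorem, proved by polynomial interpolation, turns this degeneration
into an asymptotic restriction (see \cite{VC} for an exposition). The proof in
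\cite{CVZ} instead quotes the progression-free sets of Salem and Spencer
\cite{SS} and Behrend \cite{Beh}, applies the construction of Ruzsa and
Szemer\'edi \cite{RS} modulo a prime, and then passes from primes to other
sizes. Finally, one may use any direct construction of dense Ruzsa--Szemer\'edi
graphs (see \cite{AB} for the translation). Alon and Shraibman \cite{AS} give
one that combines the parallelogram law with the choice of a popular distance
in a high-dimensional grid.

\subsection{Our proof: informal explanation}
Take a staircase with rows of lengths $h,h-1,\dots,1$. Fill it so that every
row and every column of length $\ell$ contains the numbers $0,\dots,\ell-1$.
Working upwards from the bottom row, one finds that there is never a choice.
For $h=4$ the result is
\[
\begin{matrix}
3&2&1&0\\
2&1&0\\
1&0\\
0
\end{matrix}
\]
The staircase has $N=h(h+1)/2$ cells. A term of the $N$th Kronecker power of
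$\langle h,h,h\rangle$ is a list of $N$ triples, which we read as (row,
column, entry). Each of the three directions of the tensor sees two components
of every triple. So one direction can check that every cell is filled once,
another can check the columns, and the third can check the rows. The terms
that pass all three checks are the $N!$ orderings of the unique filling, and
they form a diagonal. Per Kronecker factor its size is
$(N!)^{1/N}\geq h^2/8$. The exponent in $h^2$ is the factor $2$ in
\eqref{eq:main}.

\subsection{Comparison and credit}
Compared to the three routes above, the proof has no approximation to remove,
no quadratic identity, no progression-free set and no pigeonhole step. The
diagonal is explicit and is counted exactly. Its correctness is one short
induction, and the only limit is the one that defines the conversion rate.

The closest earlier idea comes from work on algorithms. Cohn and Umans
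\cite[Theorem~3.3]{CU} use the same triangular array to embed matrix
multiplication into the group algebra of a symmetric group. The uniqueness of
the filling is a reformulation of their triple product property
(Remark~\ref{rem:CU}), although we prove it directly. What we add is the
observation, which we have not found in the literature, that this
configuration also embeds a diagonal of asymptotically optimal exponent
\emph{into} matrix multiplication.

Several other ingredients are familiar. The triples with constant sum are the
ones that survive Strassen's degeneration. Keeping only sequences with
prescribed frequencies is a device of \cite{SS} and \cite{CW}. Fillings of
Young diagrams under the above rules are the Latin tableaux of \cite{CFGV}.
The barriers themselves, and the idea of continuing a reduction from matrices
back to numbers, are taken from \cite{CVZ}; for the latter see also \cite{AW}.
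The numerical estimates of $\irr(t)$ for particular tensors in \cite{CVZ} are
a separate matter, which we do not revisit.

\medskip
Section~\ref{sec:diag} fixes the terminology and constructs the diagonal.
Section~\ref{sec:barriers} derives the barriers.

\section{Diagonals in matrix multiplication tensors}\label{sec:diag}

We first recall the notions that occur in the barrier, in the notation of
\cite{CVZ}. We then prove the one combinatorial statement that we need.

\subsection{Tensors and restriction}
Fix any field. A \emph{tensor} is a finite three-dimensional array over this
field, and $e_{i,j,k}$ denotes a standard basis tensor. The \emph{unit
tensors} and the \emph{matrix multiplication tensors} are
\[
\langle r\rangle \coloneqq \sum_{i=1}^r e_{i,i,i},
\qquad
\langle a,b,c\rangle \coloneqq
\sum_{x=0}^{a-1}\sum_{y=0}^{b-1}\sum_{z=0}^{c-1} e_{(x,y),(y,z),(z,x)}.
\]
We write $st$ for the Kronecker product and $t^n$ for the Kronecker power, and
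we identify tensors that differ by a renaming of the coordinates within each
direction. Then $\langle r\rangle\langle r'\rangle=\langle rr'\rangle$ and
$\langle a,b,c\rangle\langle a',b',c'\rangle=\langle aa',bb',cc'\rangle$.

A \emph{restriction} $t\geq s$ means that $s$ arises from $t$ by applying a
linear map in each of the three directions. It is \emph{monomial}, written
$t\mongeq s$, if the three matrices have at most one nonzero entry in every
row and column. In particular, deleting coordinates is a monomial restriction.
Both relations are transitive, and two restrictions of either kind may be
multiplied together.

\subsection{Relative exponent and irreversibility}
As in \cite{CVZ}, the tensors $s$ and $t$ below have tensor rank at least two.

\begin{definition}
Let $m_n$ be the least $m\geq1$ with $t^m\geq s^n$, or $\infty$ if there is
none. The \emph{relative exponent} and the \emph{irreversibility}
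are\footnote{The $m_n$ are either all infinite, or all finite and subadditive,
so the limit exists by Fekete's lemma. Rounding to powers of two shows that
$\irr(t)$ is also the logarithm of the asymptotic rank of $t$ divided by the
logarithm of its asymptotic subrank. We will not need this description.}
\[
\omega(t,s)\coloneqq\lim_{n\to\infty}\frac{m_n}{n},
\qquad
\irr(t)\coloneqq\omega(\two,t)\,\omega(t,\two).
\]
Using $\mongeq$ in place of $\geq$ defines $\monomega(t,s)$, and the
\emph{monomial irreversibility} is
$\monirr(t)\coloneqq\omega(\two,t)\,\monomega(t,\two)$.
\end{definition}

Since a restriction can be raised to any power,
\begin{equation}\label{eq:witness}
t^m\geq s^n \quad\text{implies}\quad \omega(t,s)\leq m/n.
\end{equation}
We also recall why $\irr(t)\geq 1$. Merging two directions of a tensor gives a
matrix, called a flattening, whose rank is multiplicative and does not grow
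under restriction. Some flattening of $t$ has rank at least two, so the finite
number $\omega(\two,t)$ is at least one. Moreover, $\two^a\geq t^b$ and
$t^c\geq\two^d$ give $\two^{ac}\geq\two^{bd}$, and so $(a/b)(c/d)\geq1$.
Hence $\monirr(t)\geq\irr(t)\geq1$.

\subsection{The staircase}

\begin{proposition}\label{prop:stair}
Let $h\geq1$ and $N=h(h+1)/2$. Then
\[
\langle h,h,h\rangle^{N}\mongeq\langle N!\rangle.
\]
\end{proposition}

\begin{proof}
The terms of $\langle h,h,h\rangle^N$ are the $e_{(x,y),(y,z),(z,x)}$ with
$x,y,z\in\{0,\dots,h-1\}^N$. Let $\Delta$ be the set of the $N$ pairs of
nonnegative integers with sum less than $h$. Call $(x,y)$ a \emph{listing} if
$(x_1,y_1),\dots,(x_N,y_N)$ are the elements of $\Delta$ in some order. In
each direction, delete all coordinates except the $N!$ listings. We claim that
every surviving term satisfies
\begin{equation}\label{eq:sum}
x_i+y_i+z_i=h-1\quad\text{for all } i.
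\end{equation}

For $0\leq k<h$ let $I_k\coloneqq\{i: x_i=h-1-k\}$. Since $(x,y)$ and $(z,x)$
are listings, both $y_i$ and $z_i$ take each of the values $0,\dots,k$ exactly
once on $I_k$. So the average of $y_i+z_i$ over $I_k$ is $k$. Suppose
inductively that $y_i+z_i=j$ on $I_j$ for all $j<k$. Then every pair in
$\Delta$ with sum $j<k$ occurs as $(y_i,z_i)$ for some $i\in I_j$. Since
$(y,z)$ is a listing, no such pair occurs again on $I_k$. Thus $y_i+z_i\geq k$
throughout $I_k$, and the average forces equality. This proves \eqref{eq:sum}.

Conversely, take any listing $(x,y)$ and define $z$ by \eqref{eq:sum}. The map
$(a,b)\mapsto(b,h-1-a-b)$ permutes $\Delta$, and it sends $(x_i,y_i)$ to
$(y_i,z_i)$ and $(y_i,z_i)$ to $(z_i,x_i)$. So $(y,z)$ and $(z,x)$ are
listings too, and exactly $N!$ terms survive. By \eqref{eq:sum}, any one of
the three coordinates of such a term determines the other two. The surviving
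terms therefore form $\langle N!\rangle$.
\end{proof}

\begin{corollary}\label{cor:two}
For every integer $n\geq2$ there is an $N\geq1$ such that
\[
\mm^{nN}\mongeq\two^{(2n-3)N}.
\]
\end{corollary}

\begin{proof}
Take $h=2^n$ in Proposition~\ref{prop:stair} and use
$N!\geq(N/\mathrm{e})^N\geq(h^2/8)^N=2^{(2n-3)N}$.
\end{proof}

\begin{remark}\label{rem:CU}
We explain the link with \cite{CU}, which is not used below. Let $T$ be the
set of triples of nonnegative integers with sum $h-1$, and let $H_j$ be the
group of permutations of $T$ that preserve the $j$th component. Cohn and Umans
prove that $g_1g_2g_3=1$ with $g_j\in H_j$ forces $g_1=g_2=g_3=1$. A surviving
term gives three bijections $\{1,\dots,N\}\to T$,
\[
f_1(i)=(*,y_i,z_i),\qquad f_2(i)=(x_i,*,z_i),\qquad f_3(i)=(x_i,y_i,*),
\]
where each $*$ completes the sum to $h-1$. The elements $f_2f_3^{-1}\in H_1$,
$f_3f_1^{-1}\in H_2$ and $f_1f_2^{-1}\in H_3$ have product $1$, and they are
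all trivial precisely when \eqref{eq:sum} holds.
\end{remark}

\section{The staircase implies the barriers}\label{sec:barriers}

Each barrier is obtained by taking a restriction from a power of $t$ to matrix
multiplication, raising it to the power $N$, and continuing it with
Corollary~\ref{cor:two}. If no such restriction exists, then the left-hand
side of the barrier is infinite and there is nothing to prove. We therefore
assume that the numbers $m_n$ below are finite.

\subsection{The main barrier}

\begin{theorem}[\cite{CVZ}]\label{th:main}
Every tensor $t$ satisfies
\[
\omega(\two,t)\,\omega(t,\mm)\geq2\irr(t).
\]
\end{theorem}

\begin{proof}
For $n\geq 2$ let $m_n$ be least with $t^{m_n}\geq\mm^n$. With $N$ as in
Corollary~\ref{cor:two},
\[
t^{m_nN}\geq\mm^{nN}\geq\two^{(2n-3)N}.
\]
By \eqref{eq:witness} this gives $m_n\geq(2n-3)\,\omega(t,\two)$. Divide by
$n$ and let $n\to\infty$ to get $\omega(t,\mm)\geq2\,\omega(t,\two)$. Now
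multiply by $\omega(\two,t)$.
\end{proof}

\subsection{Catalytic and rectangular barriers}
Methods that end with Sch\"onhage's $\tau$-theorem produce many disjoint
matrix products, which may be rectangular. The same argument gives the
stronger barriers for these methods.

\begin{theorem}[\cite{CVZ}]\label{th:cat}
For every tensor $t$ and all integers $\alpha\geq0$ and $\beta\geq1$,
\[
\frac{\omega(\two,t)\,\omega(t,\two^\alpha\mm^\beta)-\alpha}{\beta}
\geq 2\irr(t)+\frac{\alpha}{\beta}\bigl(\irr(t)-1\bigr)\geq2\irr(t).
\]
\end{theorem}

\begin{proof}
For $n\geq2$ let $m_n$ be least with
$t^{m_n}\geq\two^{\alpha n}\mm^{\beta n}$. Corollary~\ref{cor:two}, applied to
$\beta n$, gives $t^{m_nN}\geq\two^{(\alpha n+2\beta n-3)N}$ for some $N$. By
\eqref{eq:witness}, letting $n\to\infty$,
\[
\omega(t,\two^\alpha\mm^\beta)\geq(\alpha+2\beta)\,\omega(t,\two).
\]
Multiply by $\omega(\two,t)$, subtract $\alpha$ and divide by $\beta$ to
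obtain the first inequality. The second holds because $\irr(t)\geq1$.
\end{proof}

Let $\cyc(t)$ be the Kronecker product of the three tensors obtained from $t$
by shifting its directions cyclically. If $t\geq s$, then
$\cyc(t)\geq\cyc(s)$. Also $\cyc(\two)=\two^3$ and
$\cyc(\langle a,b,c\rangle)=\langle abc,abc,abc\rangle$.

\begin{theorem}[\cite{CVZ}]\label{th:rect}
Let $\alpha\geq0$ and $a,b,c\geq1$ be integers with $abc>1$, and put
$\beta=\frac13\log_2(abc)$. For every tensor $t$,
\[
\frac{\omega(\two,t)\,\omega(t,\two^\alpha\langle a,b,c\rangle)-\alpha}{\beta}
\geq 2\irr(\cyc(t))+\frac{\alpha}{\beta}\bigl(\irr(\cyc(t))-1\bigr)
\geq2\irr(\cyc(t)).
\]
\end{theorem}

\begin{proof}
For $n\geq2$ let $m_n$ be least with
$t^{m_n}\geq\two^{\alpha n}\langle a,b,c\rangle^n$. Apply $\cyc$ and shrink
the matrix size $(abc)^n$ to a power of two to get
\[
\cyc(t)^{m_n}\geq\two^{3\alpha n}\mm^{\lfloor3\beta n\rfloor}.
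\]
Corollary~\ref{cor:two} and \eqref{eq:witness} give
$m_n\geq(3\alpha n+2\lfloor3\beta n\rfloor-3)\,\omega(\cyc(t),\two)$, and so
\[
\omega(t,\two^\alpha\langle a,b,c\rangle)
\geq3(\alpha+2\beta)\,\omega(\cyc(t),\two).
\]
Since $\two^m\geq t^n$ implies $\two^{3m}\geq\cyc(t)^n$, we also have
$\omega(\two,t)\geq\frac13\,\omega(\two,\cyc(t))$. Multiply these two
inequalities, subtract $\alpha$, divide by $\beta$, and use
$\irr(\cyc(t))\geq1$.
\end{proof}

\subsection{Monomial barriers}
The staircase construction only deletes coordinates, so it also covers methods
that reach matrix multiplication by monomial restriction.

\begin{theorem}[\cite{CVZ}]
Theorems~\ref{th:main}, \ref{th:cat} and~\ref{th:rect} remain true when
$\omega(t,\cdot)$ is replaced by $\monomega(t,\cdot)$ and $\irr$ by $\monirr$,
with the factor $\omega(\two,t)$ unchanged.
\end{theorem}

\begin{proof}
Define the numbers $m_n$ using $\mongeq$. Taking powers and applying $\cyc$
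preserve $\mongeq$. Shrinking the matrix size and the restriction in
Corollary~\ref{cor:two} are monomial. Hence all restrictions from powers of
$t$ or $\cyc(t)$ in the three proofs are now monomial. Since
\eqref{eq:witness} also holds for $\mongeq$ and $\monomega$, and
$\monirr\geq1$, the proofs apply as written.
\end{proof}

\begin{thebibliography}{CFGV03}
\raggedright

\bibitem[AB23]{AB}
J.~Alman and J.~B{\l}asiok.
Matrix multiplication and number on the forehead communication.
arXiv:2302.11476, 2023.

\bibitem[ABZ26]{ABZ}
A.~Amanov, M.~van den Berg and J.~Zuiddam.
Multiplying matrices via polynomials: exposition and barriers.
arXiv:2610.30054, 2026.

\bibitem[AFL15]{AFL}
A.~Ambainis, Y.~Filmus and F.~Le Gall.
Fast matrix multiplication: limitations of the Coppersmith--Winograd method.
In \emph{Proc.\ STOC}, 2015.

\bibitem[Alm19]{Alm}
J.~Alman.
Limits on the universal method for matrix multiplication.
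In \emph{Proc.\ CCC}, 2019. arXiv:1812.08731.

\bibitem[AS20]{AS}
N.~Alon and A.~Shraibman.
Algorithmic number on the forehead protocols yielding dense Ruzsa--Szemer\'edi
graphs and hypergraphs. arXiv:2001.00387, 2020.

\bibitem[AW18]{AW}
J.~Alman and V.~Vassilevska Williams.
Limits on all known (and some unknown) approaches to matrix multiplication.
In \emph{Proc.\ FOCS}, 2018. arXiv:1810.08671.

\bibitem[BCC+17]{BCC}
J.~Blasiak, T.~Church, H.~Cohn, J.~A.~Grochow, E.~Naslund, W.~F.~Sawin and
C.~Umans.
On cap sets and the group-theoretic approach to matrix multiplication.
\emph{Discrete Analysis}, 2017:3.

\bibitem[Beh46]{Beh}
F.~A.~Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc.\ Nat.\ Acad.\ Sci.\ USA} 32:331--332, 1946.

\bibitem[CFGV03]{CFGV}
T.~Y.~Chow, C.~K.~Fan, M.~X.~Goemans and J.~Vondr\'ak.
Wide partitions, Latin tableaux, and Rota's basis conjecture.
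\emph{Adv.\ in Appl.\ Math.} 31:334--358, 2003.

\bibitem[CU03]{CU}
H.~Cohn and C.~Umans.
A group-theoretic approach to fast matrix multiplication.
In \emph{Proc.\ FOCS}, 2003. arXiv:math/0307321.

\bibitem[CVZ21]{CVZ}
M.~Christandl, P.~Vrana and J.~Zuiddam.
Barriers for fast matrix multiplication from irreversibility.
\emph{Theory of Computing} 17(2), 2021. arXiv:1812.06952.

\bibitem[CW90]{CW}
D.~Coppersmith and S.~Winograd.
Matrix multiplication via arithmetic progressions.
\emph{J.\ Symbolic Comput.} 9:251--280, 1990.

\bibitem[Ope26]{OAI}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, github.com/openai/math, 2026.

\bibitem[RS78]{RS}
I.~Z.~Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, vol.~II, 939--945, 1978.

\bibitem[SS42]{SS}
R.~Salem and D.~C.~Spencer.
On sets of integers which contain no three terms in arithmetical progression.
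\emph{Proc.\ Nat.\ Acad.\ Sci.\ USA} 28:561--563, 1942.

\bibitem[Str87]{Str87}
V.~Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{J.\ Reine Angew.\ Math.} 375/376:406--443, 1987.

\bibitem[Str88]{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J.\ Reine Angew.\ Math.} 384:102--152, 1988.

\bibitem[VC17]{VC}
P.~Vrana and M.~Christandl.
Entanglement distillation from Greenberger--Horne--Zeilinger shares.
\emph{Comm.\ Math.\ Phys.} 352:621--627, 2017. arXiv:1603.03964.

\end{thebibliography}
\end{document}
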